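# The current through a bidirectional bottleneck for lanes of any length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two totally asymmetric simple exclusion process (TASEP) lanes of length $L$ feed, from opposite sides, a bottleneck of $N$ sites that admits one direction at a time. Jelić, Appert-Rolland and Santen proposed a phase diagram for this model from a stationarity hypothesis. We determine the current rigorously as $N\to\infty$, for all entrance and exit rates $0<\alpha,\beta\le1$ and any dependence of $L$ on $N$. For $\alpha<\min(\beta,1/2)$, the proposed diagram holds only if $L(1-\alpha)^N\to\infty$. Much shorter lanes have a different diagram. We obtain in closed form the function connecting the two, and the law of the oscillation periods in the crossover. We also prove that, at finite sizes, the total current is never below that of a single TASEP of the same length.

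---

The current of a driven system is often set by what happens at its boundaries. The open TASEP is the standard example, and its phase diagram is known exactly [1]. Much less is known when a boundary is itself opened and closed by the fluctuations of the flow.

Jelić, Appert-Rolland and Santen [2] introduced such a model. Two opposite flows share a bottleneck, and the direction can change only when the bottleneck is empty. Assuming a stationary flow inside it and neglecting transients, they predicted a free flow, a jammed and a maximal current phase, and compared the predictions with simulations. The model is reviewed in [3]. We know of no later derivation of its current.

Related problems have been treated separately. In the TASEP with a traffic light [4], the switching times are imposed from outside. Closer in mechanism is the vehicle-actuated light of Darroch, Newell and Morris [5], which stays green until the queue has cleared and a long headway is detected. That model has point queues and independent headways, whereas here queues and headways are both produced by the exclusion dynamics.

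In this letter we solve the long-bottleneck limit without a stationarity hypothesis. We prove that each lane acts as a queue with capacity $(1-2\alpha)L$. Once its queue has cleared, a lane keeps the bottleneck for an exponential time whose mean, of order $(1-\alpha)^{-N}$, we compute. The ratio of these two scales controls the current, and the diagram of [2] is one limit of the result.

## The model

Each species, $+$ or $-$, has its own incoming lane of $L$ sites. Both cross the same bottleneck of $N$ sites, in opposite directions. Particles enter a lane at rate $\alpha$, hop to an empty site ahead at rate 1, and leave the far end of the bottleneck at rate $\beta$. A particle cannot enter the bottleneck while it contains the other species. We write $J$ for the stationary current of one species.

For each species we number the sites backwards from its exit. The bottleneck is $1,\dots,N$ and the lane is $N+1,\dots,M$, with $M=N+L$. Site $N+1$ is the *head* of the lane. Bond $x$ carries particles from $x+1$ to $x$. Bond $0$ is the exit, bond $N$ the *gate* and bond $M$ the entrance. Each bond of each species has an independent Poisson clock.

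The *owner* is the species that entered the bottleneck last. A change of owner is a *reversal*, and the time between two reversals is a *visit*. During a visit the owner evolves exactly as an open TASEP on $M$ sites. An *attempt* is a ring of the other species' gate clock while the bottleneck is empty. It causes a reversal if the head of the waiting lane is occupied.

Let $j(\rho)=\rho(1-\rho)$ for $\rho\le1/2$ and $j(\rho)=1/4$ otherwise, and put
$$r=j(\alpha),\qquad c=j(\beta),\qquad \hat\beta=\min(\beta,1/2).$$
The open TASEP on $n$ sites has stationary law $\pi_{\alpha,\beta}$ and current $I_n(\alpha,\beta)$, which tends to $\min(r,c)$ as $n\to\infty$ [1].

We describe a configuration $\eta$ by heights with $h(x-1)-h(x)=1-\eta_x$, where $h(x)$ increases by one at each jump across bond $x$. A ring of bond $x$ acts as
$$h(x)\leftarrow\min\{h(x-1),\,h(x+1)+1\},$$
with undefined terms omitted. This gives three standard properties of processes driven by common clocks [6,7].

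**(P1)** The evolution commutes with taking minima and adding constants. It preserves $h\le h'$ and does not increase $\max|h-h'|$. Deleting rings can only lower $h$. Moreover,
$$h(x,t)=\min_y\,[h(y,0)+G(y;x,t)],\tag{1}$$
where $G(y;\cdot,t)$ is the evolution of the step profile $x\mapsto(y-x)_+$.

**(P2)** The sitewise order $\eta\le\eta'$ is preserved, also if $\eta'$ has extra entrance rings or fewer exit rings. We then say that $\eta'$ *dominates* $\eta$. With common boundary clocks, $\eta'$ makes every exit that $\eta$ makes, and $\eta$ makes every entrance that $\eta'$ makes.

**(P3)** Influence travels further than $2t$ in time $t$ only with probability exponentially small in $t$.

## Phase diagram

We begin with bounds valid at finite sizes.

**Theorem 1.** *For all $N\ge2$ and $L\ge1$,*
$$I_{N+L}(\alpha,\beta)\;\le\;2J\;\le\;\min\{I_{N-1}(1,\beta),\;2I_L(\alpha,1)\}.\tag{2}$$

*Proof.* Each lane dominates a lane whose head is emptied at every gate ring, so $J\le I_L(\alpha,1)$ by (P2). Now ignore the species and number the bottleneck from the owner's exit. Sites $1,\dots,N-1$ form a TASEP fed at rate 0 or 1, so $2J\le I_{N-1}(1,\beta)$.

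For the lower bound, start the model with all sites full, and likewise a single open TASEP on $M$ sites. Let $U(x)$ count the jumps of both species across bond $x$, and let $u(x)$ count those of the single TASEP. Then $U(x-1)-U(x)$ is the number of holes at site $x$, summed over both lanes if $x>N$.

Suppose that $U\ge u$ everywhere, that $U(x)=u(x)$, and that the single TASEP can jump across $x$. Then $u(x-1)=u(x)+1$ and $u(x+1)=u(x)$, with the undefined condition omitted at either end. Hence $U(x-1)>U(x)$ and $U(x+1)=U(x)$. So there is a hole at $x$ and none at $x+1$, and some species can jump across $x$ at the same rate. This includes the gate, since both heads are then occupied.

Pairing these two jumps preserves $U\ge u$. Dividing by the time gives the lower bound. ∎

For $\alpha,\beta\ge1/2$, (2) and (P1) give $2J\ge I_M(\frac12,\frac12)=\frac14$. The prediction $J=1/8$ is therefore a lower bound at finite sizes, in agreement with the simulations of [2].

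Our main result is the following.

**Theorem 2.** *Fix $\alpha,\beta\in(0,1]$ and let $N\to\infty$, with $L=L_N\ge1$ arbitrary.*

*(a) If $\alpha\ge\hat\beta$, then $J\to c/2$.*

*(b) If $\alpha<\hat\beta$, put $q=r/(c-r)$ and suppose that*
$$\frac{\beta-\alpha}{\beta(1+\alpha)}\;L\,(1-\alpha)^N\;\to\;\kappa\in[0,\infty].\tag{3}$$
*Then $J\to\frac r2\,[1+F(\kappa)]$, where*
$$F(\kappa)=\begin{cases}\dfrac{\kappa}{1+q\kappa},&q\ge1,\\[3mm] \dfrac{1-p}{1-qp},&q<1,\end{cases}\qquad\quad \frac1p=\sum_{n\ge0}\frac{\kappa^n}{n!}\prod_{i=1}^n(1-q^i),\tag{4}$$
*and $F(\infty)=\min(1,1/q)$.*

For $\kappa=\infty$ the current is $\min(r,c/2)$. This is the diagram of [2], and $q=1$ is its boundary $\alpha_c=\frac12-\frac12\sqrt{1-2c}$.

For $\kappa=0$, which includes every $L$ polynomial in $N$, the current is $\frac12\min(r,c)$. The free flow current is halved, and the boundary of the entrance-limited phase moves from $\alpha_c$ to $\hat\beta$. In particular, the limits $L\to\infty$ and $N\to\infty$ do not commute.

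Part (a) follows from Theorem 1, because $I_M(\alpha,\beta)$ and $I_{N-1}(1,\beta)$ both tend to $c$. The rest of the letter proves (b), so from now on $\alpha<\hat\beta$. The relevant time scale is
$$\tau=\frac1{\lambda(\alpha)},\qquad \lambda(\rho)=\frac{\rho\,(\beta-\rho)\,(1-\rho)^{N+1}}{\beta\,(1+\rho)(1-2\rho)}.\tag{5}$$
With $K=(1-2\alpha)L$, the left side of (3) equals $K/(r\tau)$.

## Spatio-temporal structures

We first describe a freely flowing lane and then the queue that forms on top of it. Positive constants $C,\gamma$ do not depend on $N$ or $L$. Estimates are uniform for $\rho$ in compact subsets of $(0,\hat\beta)$.

**Lemma 1.** *Let $\rho<\hat\beta$ and consider $\pi_{\rho,\beta}$ on $M$ sites.*

*(i) An event of probability $\epsilon$ under the Bernoulli$(\rho)$ product law has probability at most $C\epsilon^\gamma$.*

*(ii) $I_M(\rho,\beta)=j(\rho)+O(e^{-\gamma M})$.*

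*(iii) The bottleneck is empty with probability $(1+o(1))\,\lambda(\rho)(1+\rho)/\rho$. Given this event, the lane is Bernoulli$(\rho)$ up to $o(1)$ in total variation.*

*Proof.* We use the random walk form of the matrix solution, as in [8]. By [1], a configuration has weight $\langle W|X_M\cdots X_1|V\rangle$, where $X_x=\mathsf D$ for a particle and $\mathsf E$ for a hole. The algebra is
$$\mathsf{DE}=\mathsf D+\mathsf E,\qquad \langle W|\mathsf E=\rho^{-1}\langle W|,\qquad \mathsf D|V\rangle=\beta^{-1}|V\rangle.$$
The current is $Z_{M-1}/Z_M$, where $Z_M$ is the total weight.

Put $\mathsf D=1+\mathsf d$ and $\mathsf E=1+\mathsf e$. Then $\mathsf{de}=1$, $\langle W|\mathsf e=a\langle W|$ and $\mathsf d|V\rangle=b|V\rangle$, with $a=(1-\rho)/\rho$ and $b=(1-\beta)/\beta$.

Expand the product, and read each term from the exit as a walk with steps $+1,-1,0$ for $\mathsf d,\mathsf e,1$. A walk with maximum $R$ and endpoint $S$ reduces to $\mathsf e^{R-S}\mathsf d^R$. Its weight is $a^{-S}w^R$, where $w=ab$ and $0^0=1$.

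The factor $a^{-S}$ is a product over sites. Once normalized, it makes the sites Bernoulli$(\rho)$, and the walk steps up with probability $\rho$ at a particle and down with probability $1-\rho$ at a hole. So $\pi_{\rho,\beta}$ is this law reweighted by $w^R/\mathbb Ew^R$, and $Z_M=j(\rho)^{-M}\,\mathbb Ew^R$.

As $M$ grows, $R$ increases to a limit with $\mathbb P(R_\infty\ge k)=a^{-2k}$, and $R\ne R_\infty$ has probability $O(e^{-\gamma M})$. Since $b<a$, the weight $w^R$ has a bounded moment of some order above one, and
$$\mathbb Ew^{R_\infty}=\frac{1-a^{-2}}{1-b/a}=\frac{\beta(1-2\rho)}{(\beta-\rho)(1-\rho)}.$$
Hölder's inequality gives (i) and (ii).

If the bottleneck is empty, the walk first descends by a Binomial$(N,1-\rho)$ amount. Then $R=0$ with probability tending to one, and $w^R\to1$ in mean. The probability of an empty bottleneck is thus $(1+o(1))(1-\rho)^N/\mathbb Ew^{R_\infty}$, and (iii) follows. ∎

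We use the auxiliary scales
$$\Delta=N^8,\qquad T_1=N^{13},\qquad T_2=N^{14},$$
and assume $L\ge3T_2$ unless stated otherwise. We follow the system on $[0,H\tau]$, with $H$ an arbitrary constant. Errors $o(\tau)$ are meant in probability, uniformly on this interval, and "w.h.p." means with probability tending to one. An event of probability at most $e^{-\gamma N^2}$ is *negligible*. We may discard $e^{O(N)}$ negligible events at once.

Call a configuration *$\rho$-regular* if
$$\Big|\sum_{x\le y}\eta_x-\rho y\Big|\le2\Delta\qquad\text{for all }y\le3T_2.$$
By Lemma 1(i) and Hoeffding's inequality, $\pi_{\rho,\beta}$ violates this bound, even with $\Delta$ in place of $2\Delta$, only with negligible probability. The first $3T_2$ sites change at a total rate of at most $3T_2+1$. So w.h.p. the stationary process satisfies the sharper bound at all times in $[0,H\tau]$. In the same way, its number of particles is $\rho M+o(M)$ at all these times.

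**Lemma 2.** *From a $\rho$-regular configuration, an open TASEP makes $j(\rho)t+O(\Delta)$ exits by time $t$, for all $t\le T_2$, outside a negligible event.*

*Proof.* By (P3), the entrance and the sites beyond $3T_2$ play no role. Comparing with a stationary copy through (P1) and Lemma 1(ii), the mean is $j(\rho)t+O(\Delta)$.

For the fluctuations, consider the martingale $s\mapsto\mathbb E[h(0,t)\mid\mathcal F_s]$. Apply (1) from time $s$. Raising a single height $h(x,s)$ by one raises $h(0,t)$ by one if $x$ is the unique minimizer, and otherwise has no effect. The possible jumps of the martingale at time $s$ are therefore nonnegative, with sum at most 1. All clock rates are at most 1, so its predictable quadratic variation is at most $t$.

Bernstein's inequality for martingales [9] bounds the probability of a deviation $\Delta$ by $2\exp[-\Delta^2/(2t+2\Delta)]$, which is negligible. A union bound over integer times and monotonicity in $t$ finish the proof. ∎

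We now identify the queue, using second-class particles to mark its end as in [10]. Fix a species, with configuration $\eta$, and a density $\rho\in(\alpha,\hat\beta)$. Call a gate ring *effective* if site $N$ is empty and the bottleneck contains no opposite particle. Using the clocks of this species and one extra entrance clock of rate $\rho-\alpha$, define:

- $\xi$, the open TASEP on $M$ sites with rates $\alpha,\beta$;
- $\chi$ and $\chi^\rho$, lanes with entrance rates $\alpha$ and $\rho$, whose head is emptied at every gate ring;
- $\zeta$, a lane with entrance rate $\rho$, whose head is emptied at the effective rings only.

Start all processes empty in the remote past, so that they are jointly stationary. On the lane, (P2) gives
$$\chi\le\eta\le\zeta,\qquad\chi\le\xi,\qquad\chi^\rho\le\zeta.$$
The lanes $\chi$ and $\chi^\rho$ are open TASEPs with exit rate 1, so Lemmas 1 and 2 apply to them.

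The *queue* $Q$ is the number of lane sites occupied in $\eta$ but not in $\chi$. An entrance made by $\chi$ but not by $\eta$ is *refused*. Over any time interval,
$$\text{change of }Q=(\text{gate jumps of }\chi)-(\text{gate jumps of }\eta)-(\text{refusals}).\tag{6}$$

**Lemma 3.** *If $Q\ge1$, then $\eta$ and $\zeta$ agree at the head. An entrance can be refused only when $\eta=\zeta$ on the whole lane.*

*Proof.* Give a site type 1 if it is occupied in $\chi$, type 2 if in $\eta$ but not $\chi$, and type 3 if in $\zeta$ but not $\eta$. We claim that every 2 is nearer to the gate than every 3.

A bulk ring never lets a 3 pass a 2. An effective gate ring empties the head. Any other gate ring can only turn a 1 at the head into a 2. An ordinary entrance ring makes site $M$ a 1, and an extra one can only create a 3 there. Each move preserves the claim.

So if a 2 exists, the head is not a 3. A refusal requires a 2 at site $M$, and then no 3 exists. ∎

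Finally, suppose that the gate is closed from time $s$ to time $t$. Let $h^{\rm free}$ evolve from the lane at time $s$ with every gate ring effective. Then
$$h(x,t)=\min\{h^{\rm free}(x,t),\,h(N,s)\},\qquad N\le x\le M.\tag{7}$$
Indeed, this holds at time $s$. A gate ring changes neither side, and the other rings commute with the minimum and leave constants fixed.

If $t-s\ge T_2$, then $h^{\rm free}$ makes at least $rT_2/2$ gate jumps, because $\chi$ does. By (7), the first $rT_2/2$ sites of the lane are then full. We call such a lane *packed*.

## Distribution of the oscillation periods

Observe the stationary system from time 0, and let $D_1,D_2,\dots$ be the durations of the visits that begin afterwards.

**Theorem 3.** *If $0<\kappa<\infty$, the variables $d_n=D_n/\tau$ are tight, and every limit in law satisfies*
$$d_{n+1}=q\min(\kappa,d_n)+E_{n+1},\qquad n\ge1,\tag{8}$$
*where each $E_{n+1}$ is a unit exponential variable independent of the past.*

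The first term is the time needed to clear the queue, and the second is the wait for a gap. We start by showing that the bottleneck does not empty twice in quick succession.

**Lemma 4.** *Let $L\ge1$ and fix $k$. Suppose that a lane has entrance rate $\rho<1/2$ and initially dominates a configuration of law $\pi_{\rho,1}$. W.h.p., once one of its particles has occupied site $N$, the bottleneck does not empty before time $N^k$.*

*Proof.* The lane dominates a stationary TASEP with rates $\rho,1$. If $L\ge N/4$, Lemma 1(i) and a union bound show that w.h.p. its first $\lfloor N/4\rfloor$ sites are never all empty before time $N^k$.

So, when a particle leaves site $N$, its follower needs at most $N/4+1$ unobstructed jumps to enter the bottleneck. For a shorter lane one of these may be the entrance. The leader needs $N-1$ jumps to exit. Outside probability $e^{-\gamma N}$, the follower takes less than time $N/2$ and the leader takes more. A union bound over the polynomially many rings concludes. ∎

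In the stationary system, Lemma 4 allows w.h.p. at most one reversal in $[0,N^{k+1}]$. Cutting this interval into $N$ equal parts and using stationarity, we find, for every $k$ and every $L\ge1$,
$$\mathbb P(\text{a reversal occurs in }[0,N^k])\to0.\tag{9}$$

**Lemma 5.** *Start an open TASEP from a $\rho$-regular configuration. Uniformly for $2T_1\le u\le T_2$, an attempt occurs in $[T_1,u]$ with probability $(1+o(1))\lambda(\rho)(u-T_1)$.*

*Proof.* We first treat the stationary process, by counting last attempts [11]. Attempts occur at a rate equal to the probability of an empty bottleneck. By Lemma 1(iii), an attempt sees an asymptotically Bernoulli$(\rho)$ lane. This law is stationary for exit rate $1-\rho$, so it dominates $\pi_{\rho,1}$.

The first particle is $k$ jumps from the bottleneck with probability $\rho(1-\rho)^{k-1}$. It enters before the next attempt with probability
$$\sum_{k\ge1}\rho(1-\rho)^{k-1}2^{-k}=\frac{\rho}{1+\rho}.$$
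If it does, Lemma 4 excludes w.h.p. any further attempt for a time $T_2$. So an attempt that is at least a time $N$ from the end of the interval is the last one with probability $\rho/(1+\rho)+o(1)$. Integrating over the time of the last attempt proves the stationary case.

For a general regular start we compare with nearby densities, in the spirit of [12]. Let $\delta=N^{-2}$. Consider copies $h_1,h_2,h_3$ with common clocks and $h_i(0,0)=0$, started from regular configurations of densities $\rho_1$, $\rho_2=\rho_1+\delta$ and $\rho_3=\rho_1+\delta/2$. By (P3), we may modify the data beyond $3T_2$ so that
$$h_i(y,0)=-(1-\rho_i)y+O(\Delta)\quad\text{for all }y.$$
By Lemma 2, $h_i(x,t)=j(\rho_i)t+O(\Delta)$ for $x\le N$ and $t\le T_2$, outside a negligible event.

Fix $t\in[T_1,T_2]$ and put $z=\lfloor(1-2\rho_3)t\rfloor$. Equation (1) gives $G(y;x,t)\ge h_3(x,t)-h_3(y,0)$. Hence, for $x\le N$,
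$$h_1(y,0)+G(y;x,t)\ge j(\rho_3)t-\tfrac{\delta z}2-O(\Delta)=h_1(x,t)+\tfrac{\delta^2t}4-O(\Delta)\qquad(y\le z),$$
$$h_2(y,0)+G(y;x,t)\ge j(\rho_3)t+\tfrac{\delta z}2-O(\Delta)=h_2(x,t)+\tfrac{\delta^2t}4-O(\Delta)\qquad(y\ge z).$$
Since $\delta^2t\ge N^9\gg\Delta$, the minimizers in (1) lie above $z$ for $h_1$ and below $z$ for $h_2$.

Now empty the initial sites $\le z$ in copy 1 and fill the initial sites $>z$ in copy 2, keeping the heights at $z$ fixed. This raises only terms that are not minimizers, so neither bottleneck changes at time $t$. The modified initial configurations are ordered. By (P2), copy 2 dominates copy 1 in the bottleneck at time $t$. This holds for all $t\in[T_1,T_2]$ at once.

Apply this to the given process and to stationary processes of densities $\rho\pm\delta$. Its attempts are sandwiched between theirs, and $\lambda(\rho\pm\delta)=(1+O(1/N))\lambda(\rho)$. ∎

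Lemmas 2 and 5 have two consequences for an open TASEP observed from a stopping time, which we take as time 0. In both, the hypothesis need only hold w.h.p.

**(A)** Suppose that at all times the process dominates an adapted $\rho$-regular configuration. Then it makes at least $j(\rho)u-o(\tau)$ exits by time $u$. An interval of length $u$ after $T_1$, fixed in advance, contains an attempt with probability at most $C\lambda(\rho)(u+T_1)+o(1)$.

To see this, restart a copy from the dominated configuration at each multiple of $T_1$, use (P2), and sum the estimates.

**(B)** Suppose that the process is $\alpha$-regular at all times. Then it makes $ru+o(\tau)$ exits by time $u$. The time of the first attempt after $T_1$, divided by $\tau$, converges to a unit exponential variable.

To see this, cut time into blocks of length $T_2$. Given the past, a block deprived of its first $T_1$ time units contains an attempt with probability $(1+o(1))T_2/\tau$. Multiplying the complementary probabilities gives the exponential law. The omitted pieces after the first have total probability $O(T_1/T_2)$, by Lemma 5 applied a time $T_1$ before each of them.

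We can now describe a visit. Measure time from its beginning, or from 0 for the visit already in progress. *Prolong* it indefinitely by disregarding attempts, and let $\theta$ be the first time at which the owner has $Q=0$. Lemma 3 remains valid, since its proof allows any set of effective rings.

**Lemma 6.** *For a prolonged visit, on times up to $H\tau$:*

*(i) The output by time $u\le\theta$ is $cu+o(\tau)$, and w.h.p. there is no attempt in $[T_1,\theta]$.*

*(ii) The output between $\theta$ and $u\ge\theta$ is $r(u-\theta)+o(\tau)$. During this time, $Q$ and the number of refusals are $o(\tau)$. The wait for the first attempt after $\theta+T_1$ is asymptotically exponential with mean $\tau$, independently of the past.*

*(iii) An interval of length $\epsilon\tau$ after $T_1$, fixed at the start of the visit, contains an attempt with probability $O(\epsilon)+o(1)$.*

*Proof.* (i) By Lemma 3, until $\theta$ the bottleneck together with $\zeta$ is an open TASEP. It dominates $\chi^\rho$ completed by an empty bottleneck, which is $\rho$-regular. By (A), the output is at least $j(\rho)u-o(\tau)$, and an attempt has probability at most $CH\lambda(\rho)/\lambda(\alpha)+o(1)\to0$. Now let $\rho\uparrow\hat\beta$.

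Conversely, for fixed $n$, sites $1,\dots,n$ are dominated by an $n$-site TASEP with rates $1,\beta$. By the ergodic theorem, its output is $I_n(1,\beta)u+o(\tau)$. Let $n\to\infty$.

(ii) At time $\theta$ the lane equals $\chi\le\xi$. So $\eta$ is dominated by $\xi$ with its bottleneck filled. The evolution of this configuration exceeds $\xi$ by at most $N$ particles at all later times. Since also $\eta\ge\chi$, the process stays $\alpha$-regular, and (B) applies. The gate counts of $\eta$ and $\chi$ then agree up to $o(\tau)$, so (6) bounds both $Q$ and the refusals.

(iii) Apply (A) with $\eta\ge\chi$. ∎

W.h.p., any fixed number of successive visits each last at least $T_2$. For the visit in progress at time 0 this follows from (9). If a visit lasts at least $T_2$, the next one starts with a packed lane. By (P3), such a lane may be replaced by a full one for a time $T_1$. Lemma 4 then excludes an attempt before $T_1$, and (iii) excludes one in $[T_1,T_2]$.

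After a wait of $T_2$ the head of the waiting lane is occupied. So w.h.p. each real visit coincides with the prolonged one up to its first attempt after $T_2$, and ends there. By (i), it ends after $\theta$.

It remains to compute $\theta$.

**Lemma 7.** *Let $0<\kappa<\infty$. Suppose that a lane has $Q=o(\tau)$ when its gate closes, and then waits for a time $D=O(\tau)$. In its next visit,*
$$\theta=\frac{\min(rD,K)}{c-r}+o(\tau).\tag{10}$$

*Proof.* Here $L$ is of order $\tau$. Since $Q\le L$, (6) and Lemma 6(i) give $\theta=O(\tau)$.

Put the time origin at the reopening, with $h(N,0)=0$. By (7) and (P1), the prolonged visit satisfies
$$h=\min(f,g)+o(\tau).$$
Here $g$ starts from the full system, $g(\cdot,0)=0$. The process $f$ starts from the lane $\chi$ and an empty bottleneck, with $f(N,0)=rD+o(\tau)$.

Lemma 6(ii) applies to $f$ from time 0. Since $\chi$ has $(1-\alpha)L+o(L)$ holes,
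$$f(M,u)=rD+ru-(1-\alpha)L+o(\tau).\tag{11}$$
We claim that, for $u\ge M/(1-2\alpha)$ of order $\tau$,
$$g(M,u)=ru-\alpha L+o(\tau).\tag{12}$$

For the lower bound, thin the exit clock to a rate $\alpha'<\alpha$. Let $h'$ be the resulting stationary process, with $h'(0,0)=0$. Then $h'\le g$ by (P1). After reflection and exchange of particles and holes, $h'$ has entrance rate $\alpha'$ and exit rate $\alpha$. Lemmas 1 and 2 give $h'(M,u)=j(\alpha')u-\alpha'L+o(\tau)$. Let $\alpha'\uparrow\alpha$.

For the upper bound we use Rost's theorem [13]. From a step profile on $\mathbb Z$, the bond at distance $(1-2\alpha)v$ from the step is crossed $\alpha^2v+o(v)$ times by time $v$.

Apply it in (1) repeatedly, moving from bond $\epsilon M$ to bond $(1-\epsilon)M$ in finitely many steps of duration at most $\epsilon M/3$. By (P3), no step feels the boundaries. Since $g$ is nonincreasing in $x$,
$$g(M,v_0)\le\alpha^2v_0+o(\tau),\qquad v_0=\frac{(1-2\epsilon)M}{1-2\alpha}.$$
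After $v_0$, the process $g$ makes no more entrances than $\chi$, by (P2). So
$$g(M,u)\le\alpha^2v_0+r(u-v_0)+o(\tau)=ru-\alpha(1-2\epsilon)M+o(\tau).$$
Letting $\epsilon\to0$ proves (12).

Take $u$ also larger than $\theta$. The lane then has $(1-\alpha)L+o(\tau)$ holes. Adding this number to the minimum of (11) and (12) gives
$$h(N,u)=ru+\min(rD,K)+o(\tau).$$
By Lemma 6, the same quantity is $c\theta+r(u-\theta)+o(\tau)$. This proves (10). ∎

The largest clearing time, $K/(c-r)$, coincides with the mixing time of the open TASEP in its low density phase, found by Elboim and Schmid [14].

*Proof of Theorem 3.* By Lemma 6 and the bound $\theta=O(\tau)$, each visit lasts $O(\tau)$ and ends with $Q=o(\tau)$. Lemma 7 therefore applies to visit $n+1$ with $D=D_n$, and gives
$$\theta/\tau=q\min(\kappa,d_n)+o(1).$$
Thus $\theta$ is known in advance up to $o(\tau)$, and Lemma 6(iii) excludes an attempt in $[\theta,\theta+T_1]$. Lemma 6(ii) supplies the exponential term. ∎

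## Crossover of the current

We now prove Theorem 2(b). Outputs are bounded by Poisson counts, so we may pass to expectations in the estimates above.

*The case $0<\kappa<\infty$.* In units of $\tau$, the variable $x_n=\min(\kappa,d_n)$ follows in the limit the Markov chain
$$x\mapsto\min(\kappa,\,qx+E).$$
By Lemma 6, the corresponding visit lasts $qx+E$ and delivers $cqx+rE$ particles.

The chain jumps to $\kappa$ with probability at least $e^{-\kappa}$ at each step, so it is regenerative. Let $m$ be its stationary mean. The expected output on $[0,H\tau]$ is $2JH\tau$, and the lengths of the first two visits are tight. Letting $N\to\infty$ and then $H\to\infty$, the renewal-reward theorem gives
$$2J\to\frac{cqm+r}{qm+1}=r\Big(1+\frac m{1+qm}\Big),\tag{13}$$
where we used $cq=r(1+q)$.

If $q\ge1$, the state $\kappa$ is absorbing. Then $m=\kappa$, which gives the first line of (4).

If $q<1$, we face a first-passage problem for an autoregressive sequence with exponential increments. Explicit solutions of such problems are known (see [15] and its references), and we derive the one we need. Let $p$ be the stationary mass at $\kappa$, and let $\psi(t)=\mathbb Ee^{tx}=\sum_n\mu_nt^n$. The overshoot of $qx+E$ above $\kappa$ is a unit exponential variable, so
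$$\psi(qt)=(1-t)\psi(t)+p\,t\,e^{\kappa t}.$$
Comparing coefficients,
$$(1-q^n)\mu_n=\mu_{n-1}-p\,\frac{\kappa^{n-1}}{(n-1)!},\qquad n\ge1.$$
Multiply by $\prod_{i<n}(1-q^i)$ and sum over $n$. The sum telescopes, with $\mu_0=1$ and $\mu_n\le\kappa^n/n!\to0$. This gives the series for $1/p$ in (4). The case $n=1$ gives $m=(1-p)/(1-q)$, and (13) becomes the second line of (4).

*The case $\kappa=0$.* Here any $L\ge1$ is allowed. We choose a time $\Theta\gg M$ during which w.h.p. no reversal occurs. If $L<3T_2$, take $\Theta=N^{15}$ and use (9). Otherwise take $\Theta=\sqrt{M\tau}=o(\tau)$ and use (9) with Lemma 6(iii).

Without a reversal, the output is that of an open TASEP. By (P1), its mean from any initial configuration is at most $I_M(\alpha,\beta)\Theta+M$. Hence $2J\le I_M(\alpha,\beta)+o(1)$. Together with Theorem 1, this gives $2J\to r$.

*The case $\kappa=\infty$.* Theorem 1 gives $\limsup2J\le\min(2r,c)$, so only the lower bound is needed. Put $\Theta=H\tau=o(L)$ and $\epsilon=(\rho-\alpha)/4$. Let $V$ be the sum of the two queues, and let $B$ be the total number of gate jumps in $[0,\Theta]$. Then $\mathbb EB=2J\Theta$.

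Suppose first that $V(0)\le2\epsilon L$. In each lane, $\zeta\ge\chi^\rho$ has at least $4\epsilon L-o(L)$ more particles than $\chi$. So it has at least $2\epsilon L-o(L)$ more than $\eta$. This excess changes by $O(\Theta)$ during the interval, so w.h.p. it stays positive. By Lemma 3 nothing is refused, and (6) gives
$$V(\Theta)-V(0)=2r\Theta-B+o(\tau).\tag{14}$$

Suppose next that $V(0)\ge\epsilon L$. Then w.h.p. one lane has $Q\ge1$ throughout the interval. By Lemma 6(i), once this lane owns the bottleneck it keeps it until $\Theta$ and flows at rate $c$. If the other lane is the initial owner, it also flows at rate $c$ until its queue clears. By Lemma 6(ii), it then gives way after a mean time of at most $(1+o(1))\tau$. Therefore
$$\mathbb E[B\mid\mathcal F_0]\ge c(\Theta-\tau)-o(\tau).\tag{15}$$

Let $\varphi(V)$ equal 1 for $V\le\epsilon L$ and 0 for $V\ge2\epsilon L$, and be linear in between. Write $\varphi_0=\varphi(V(0))$. By stationarity, a primitive of $\varphi$ has the same mean at times 0 and $\Theta$. Taylor's formula then gives
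$$\mathbb E\big[\varphi_0\,(V(\Theta)-V(0))\big]=O(\Theta^2/L)=o(\tau).$$
By (14), $\mathbb E[\varphi_0B]=2r\Theta\,\mathbb E\varphi_0+o(\tau)$. Applying (15) to $\mathbb E[(1-\varphi_0)B]$ and adding,
$$2J\Theta\ge\min(2r,c)\,\Theta-c\tau-o(\tau).$$
Letting $N\to\infty$ and then $H\to\infty$ completes the proof of Theorem 2. ∎

## Conclusions

We have determined the current through a long bidirectional bottleneck for all rates $0<\alpha,\beta\le1$ and all lane lengths. For $\alpha\ge\hat\beta$, the values predicted in [2] hold whatever the length of the lanes. For $\alpha<\hat\beta$, they hold only when the lanes are exponentially long in the bottleneck length. A shorter lane cannot store the particles that arrive while the opposite flow waits for a gap, and the current can fall to half its free flow value. Equations (3) and (4) give the whole crossover, and (8) gives the oscillation periods within it.

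Several questions remain open. At fixed $N$ we have only the bounds (2), and we have not sought the rate of convergence in Theorem 2. We have also not treated the striped density profiles reported in [2], nor the oscillation periods for $\alpha\ge\hat\beta$.

## References

[1] B. Derrida, M. R. Evans, V. Hakim and V. Pasquier, *J. Phys. A* **26** (1993) 1493.

[2] A. Jelić, C. Appert-Rolland and L. Santen, *EPL* **98** (2012) 40009; arXiv:1201.4121.

[3] C. Appert-Rolland, M. Ebbinghaus and L. Santen, *Phys. Rep.* **593** (2015) 1; arXiv:1507.06166.

[4] V. Popkov, M. Salerno and G. M. Schütz, *Phys. Rev. E* **78** (2008) 011122; arXiv:0811.1928.

[5] J. N. Darroch, G. F. Newell and R. W. J. Morris, *Oper. Res.* **12** (1964) 882.

[6] T. Seppäläinen, *Ann. Probab.* **27** (1999) 361.

[7] T. M. Liggett, *Stochastic Interacting Systems: Contact, Voter and Exclusion Processes* (Springer, 1999).

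[8] W. Bryc and P. Zatitskii, *A two-line representation of stationary measure for open TASEP*, arXiv:2403.03275.

[9] D. A. Freedman, *Ann. Probab.* **3** (1975) 100; for continuous time, S. van de Geer, *Ann. Statist.* **23** (1995) 1779.

[10] P. A. Ferrari, C. Kipnis and E. Saada, *Ann. Probab.* **19** (1991) 226.

[11] D. Aldous, *Probability Approximations via the Poisson Clumping Heuristic* (Springer, 1989).

[12] M. Balázs, O. Busani and T. Seppäläinen, *Local stationarity of exponential last passage percolation*, arXiv:2001.03961.

[13] H. Rost, *Z. Wahrsch. Verw. Gebiete* **58** (1981) 41.

[14] D. Elboim and D. Schmid, *Mixing times and cutoff for the TASEP in the high and low density phase*, arXiv:2208.08306.

[15] A. Novikov and N. Kordzakhia, *Martingales and first passage times of AR(1) sequences*, arXiv:0712.3468.
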